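\documentclass[11pt, reqno]{amsart}
\usepackage[left=1in,right=1in,top=1in,bottom=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ff}{{\mathcal F}}
\newcommand{\aaa}{{\mathcal A}}
\newcommand{\bb}{{\mathcal B}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title{Rainbow version of the Erd\H os Matching Conjecture via a ballot count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Families $\ff_1,\ldots,\ff_{s+1}\subset\binom{[n]}k$ are cross-dependent if it is impossible to pick pairwise disjoint sets, one from each family. Kupavskii proved that, for large $s$ and $n>3e(s+1)k$, the smallest of such families has at most $\binom nk-\binom{n-s}k$ sets, with equality only if all the families consist of the sets meeting one fixed $s$-set. We give a short, self-contained proof of this theorem, valid for every $s\ge1$ and $n\ge(6s+2)k$. It uses only shifting and one ballot-type estimate, which follows from Pascal's rule.
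\end{abstract}

\maketitle

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$ and $[a,b]=\{a,\ldots,b\}$, and we denote the collection of $k$-subsets of a set $X$ by $\binom Xk$. For an $s$-set $S\subset[n]$ put
$$\aaa_S:=\Big\{F\in\binom{[n]}k: F\cap S\ne\emptyset\Big\},\qquad \aaa:=\aaa_{[s]},\qquad \bb:=\binom{[(s+1)k-1]}k.$$
Thus $|\aaa|=\binom nk-\binom{n-s}k$. Neither $\aaa$ nor $\bb$ has $s+1$ pairwise disjoint members, and Erd\H os suggested that one of the two is always a largest family with this property.

\begin{conj}[Erd\H os Matching Conjecture \cite{E}]
Let $n\ge(s+1)k$. A subfamily of $\binom{[n]}k$ without $s+1$ pairwise disjoint members has size at most $\max\{|\aaa|,|\bb|\}$.
\end{conj}

For $s=1$ this is the theorem of Erd\H os, Ko and Rado \cite{EKR}. Frankl \cite{F13} established it for $n\ge(2s+1)k-s$, and Frankl and Kupavskii \cite{FKconc} for $n\ge\frac53sk-\frac23s$ and large $s$. Recent preprints treat fixed $k$ and large $s$ \cite{CSW}, and all sufficiently large $n$ \cite{IKK,Ling}.

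A \emph{rainbow matching} for $\ff_1,\ldots,\ff_{s+1}$ is a choice of pairwise disjoint sets $F_i\in\ff_i$, $i\in[s+1]$. Families with no rainbow matching are called \emph{cross-dependent}. The following strengthening of Conjecture~1 is due to Aharoni and Howard \cite{AH} and to Huang, Loh and Sudakov \cite{HLS}.

\begin{conj}\label{conjrain}
Let $n\ge(s+1)k$. Cross-dependent families $\ff_1,\ldots,\ff_{s+1}\subset\binom{[n]}k$ satisfy $\min_i|\ff_i|\le\max\{|\aaa|,|\bb|\}$.
\end{conj}

This was proved for $n>3k^2(s+1)$ in \cite{HLS}. Junta approximations gave the range $n>f(s)k$ (Keller and Lifshitz \cite{KL}), and then $f(s)=O(s\log s)$ (Frankl and Kupavskii \cite{FKjunta}). Lu, Wang and Yu \cite{LWY} obtained $n>2(s+1)k$ for $s>s_0(k)$. Keevash, Lifshitz, Long and Minzer \cite{KLLM} used global hypercontractivity to reach $n>Csk$, with an unspecified absolute constant $C$. Kupavskii \cite{Kup} proved the conjecture for $n>3e(s+1)k$ and $s>10^7$ by means of a concentration inequality for random matchings. Finally, in a preprint of over a hundred pages, Ling \cite{Ling} proves it for all $n\ge(s+1)k$ once $k+s$ is large enough.

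The purpose of this note is to show that the linear range admits a short elementary proof.

\begin{thm}\label{main}
Let $s,k\ge1$ and $n\ge(6s+2)k$. If $\ff_1,\ldots,\ff_{s+1}\subset\binom{[n]}k$ are cross-dependent, then
$$\min_{i\in[s+1]}|\ff_i|\le|\aaa|.$$
Equality holds only if $\ff_1=\ldots=\ff_{s+1}=\aaa_S$ for some $s$-set $S$.
\end{thm}

\noindent{\bf Remark.} Since $6s+2<3e(s+1)$, Theorem~\ref{main} contains the main theorem of \cite{Kup}, and it needs no lower bound on $s$. The equality statement of \cite{Kup} is to be read up to a permutation of $[n]$. We prove it in that form, for families that need not be shifted.

\section{Sketch of the proof}

The proof in \cite{Kup} splits each family according to its traces on $[s+1]$, bounds shadows, and studies how the parts meet a random matching. Families close to $\aaa$ are handled by a separate argument based on the Kruskal--Katona theorem. We replace all of this by choosing one suitable set from each family.

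For shifted families the chosen sets need not be disjoint. It is enough that, for every $\ell$, they have at most $\ell$ elements in $[\ell]$ altogether. From $\ff_d$, $d\in[s]$, we ask for a set that avoids $[s-d]$ and, after its first element, has density at most $1/L_d$ in initial intervals. Put $p=k/n$. If $\ff_d$ has no such set, then it misses a proportion of about $dp$ of all $k$-sets inside $\aaa$, and it gains a proportion of at most about $(L_dp)^2$ outside $\aaa$. As $|\ff_d|\ge|\aaa|$, we can therefore afford $L_d$ of order $\sqrt{d/p}$. Then $\sum_d1/L_d$ has order $\sqrt{sp}$, so the sets fit together when $n\ge Csk$.

The remaining family has to supply a set avoiding $[s]$, and this set may begin with a long run of consecutive elements. We choose it, among all the families, so that the length $r$ of the run we must allow is minimal. A large $r$ leaves less room for the other sets, but it also forces every family to have very few sets outside $\aaa$. One estimate then covers all values of $r$.

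Several ingredients are borrowed. Shifting and Lemma~\ref{lempack} are standard; see \cite{F87}, \cite{FKjunta} and \cite[Lemma~2.1]{Ling}. Bounding a shifted family by counting lattice paths that cross a line is Frankl's random walk method \cite{F78,F87}, and the choice of an extremal $r$ is in the spirit of that method. Such counts were applied to Conjecture~\ref{conjrain} in \cite{FKjunta} and \cite{Kup}, which are the works closest to ours. Lemma~\ref{lemcount} is a relative of Frankl's shadow inequality \cite{F91}, and we prove it by the induction that is used for that inequality in \cite{Kup}. What we add is the choice of slopes $L_d\asymp\sqrt{ds}$ depending on the starting point, combined with the minimal choice of $r$.

\section{Proof of Theorem~\ref{main}}

Throughout, $n\ge(6s+2)k$. We write $F-a:=\{f-a:f\in F\}$ and put $\binom ab:=0$ for $b<0$.

Let us recall shifting. For $u<v$, the \emph{shift} $\sigma_{uv}$ changes a family $\ff\subset\binom{[n]}k$ as follows. For each $(k-1)$-set $B\subset[n]\setminus\{u,v\}$ with $B\cup\{v\}\in\ff$ and $B\cup\{u\}\notin\ff$, it replaces $B\cup\{v\}$ by $B\cup\{u\}$. We always apply a shift to all $s+1$ families at once.

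A shift preserves sizes and cross-dependence. Indeed, suppose that the new families have a rainbow matching that is not a rainbow matching for the old ones. Then one of its sets is a newly created set $B\cup\{u\}$. The others avoid $u$, so they are old. If one of them contains $v$, then it was not replaced, so its copy with $u$ in place of $v$ lies in the same old family. Hence exchanging $u$ and $v$ in the matching gives a rainbow matching for the old families.

A shift that changes something decreases the sum of the elements of all sets. So finitely many shifts lead to families that no shift changes. These families are \emph{shifted}: together with $\{f_1<\ldots<f_k\}$ they contain every $\{g_1<\ldots<g_k\}\subset[n]$ with $g_j\le f_j$ for all $j$.

\begin{lem}\label{lempack}
Let $\ff_1,\ldots,\ff_{s+1}$ be shifted. Suppose that sets $F_i\in\ff_i$ satisfy
\begin{equation}\label{eqpack}
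\sum_{i=1}^{s+1}|F_i\cap[\ell]|\le\ell\qquad\text{for all }\ell\in[n].
\end{equation}
Then the families have a rainbow matching.
\end{lem}

\begin{proof}
List the elements of $F_1,\ldots,F_{s+1}$, with multiplicity, as $a_1\le a_2\le\ldots\le a_{(s+1)k}$. At least $j$ entries lie in $[a_j]$, so $j\le a_j$ by \eqref{eqpack}. For every $j$, replace the entry $a_j$ by $j$ in the set it came from. The sets become pairwise disjoint. No element has increased, so each set stays in its family.
\end{proof}

\subsection{Counting sparse sets}

\begin{defn}
Let $r\ge0$ be an integer and let $L>1$ be real. A set $F$ of positive integers is \emph{$(r,L)$-sparse} if
$$|F\cap[r+x]|\le r+\frac xL\qquad\text{for every integer }x\ge0.$$
\end{defn}

\begin{lem}\label{lemcount}
For $m\ge k\ge0$, at most $L^{r+1}\binom{m-r-1}{k-r-1}$ sets in $\binom{[m]}k$ are not $(r,L)$-sparse.
\end{lem}

\begin{proof}
We use induction on $m$, for all $k$ at once. If $k\le r$, then every $k$-set is sparse. This covers $m=0$, and we may assume that $k>r$.

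If $m-r<(k-r)L$, then $\frac{m-i}{k-i}\le\frac{m-r}{k-r}<L$ for $0\le i\le r$. In this case even the number of all $k$-sets is small enough:
$$\binom mk=\binom{m-r-1}{k-r-1}\prod_{i=0}^r\frac{m-i}{k-i}<L^{r+1}\binom{m-r-1}{k-r-1}.$$

If $m-r\ge(k-r)L$, then $m>k$, and every $k$-set satisfies the defining inequality for all $x\ge m-r$. So if $F$ is not sparse, then neither is $F\cap[m-1]$, which has $k$ or $k-1$ elements. By induction, the number of such $F$ is at most
\[L^{r+1}\binom{m-r-2}{k-r-1}+L^{r+1}\binom{m-r-2}{k-r-2}=L^{r+1}\binom{m-r-1}{k-r-1}.\qedhere\]
\end{proof}

\subsection{The body of the proof}

\begin{prop}\label{propshifted}
If $\ff_1,\ldots,\ff_{s+1}\subset\binom{[n]}k$ are shifted and cross-dependent, and $|\ff_i|\ge|\aaa|$ for all $i$, then $\ff_1=\ldots=\ff_{s+1}=\aaa$.
\end{prop}

\begin{proof}
For $d\in[s]$ put $L_d:=2\sqrt{ds}$. Then $2\le L_1\le L_d\le2s$. Since $\sum_{d=2}^sd^{-1/2}\le\int_1^sy^{-1/2}\,dy=2\sqrt s-2$, we have
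\begin{equation}\label{eqslopes}
\frac1{L_1}+\sum_{d=1}^s\frac1{L_d}=\frac1{2\sqrt s}\Big(2+\sum_{d=2}^s\frac1{\sqrt d}\Big)\le1.
\end{equation}

Suppose that some family differs from $\aaa$. Being at least as large as $\aaa$, it has a set outside $\aaa$, that is, a subset of $[s+1,n]$. Let $r$ be the smallest \emph{positive} integer for which some $\ff_i\setminus\aaa$ contains a set $F$ such that $F-s$ is $(r,L_1)$-sparse. Every $k$-set is $(k,L_1)$-sparse, so $r$ exists and $r\le k$. Renumber the families so that $i=s+1$, and call this set $F_{s+1}$. Thus
\begin{equation}\label{eqlast}
F_{s+1}\cap[s]=\emptyset\quad\text{and}\quad|F_{s+1}\cap[s+r+x]|\le r+\frac x{L_1}\quad\text{for all integers }x\ge0.
\end{equation}

\begin{claim}
For each $d\in[s]$, the family $\ff_d$ contains a set $F_d$ such that
\begin{equation}\label{eqgood}
F_d\cap[s-d]=\emptyset\quad\text{and}\quad|F_d\cap[s+r+x]|\le1+\frac x{L_d}\quad\text{for all integers }x\ge0.
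\end{equation}
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose that no set in $\ff_d$ satisfies \eqref{eqgood}. Put
$$L:=L_d,\qquad m:=n-s-r,\qquad N:=\binom m{k-1}.$$
As $r\le k$, we have $m-k+2\ge6sk-s+2>6s(k-1)$. Hence $\binom m{j-1}\big/\binom mj=\frac j{m-j+1}<\frac1{6s}$ for $1\le j\le k-1$, and therefore
\begin{equation}\label{eqratio}
\binom m{k-t}<\frac N{(6s)^{t-1}}\qquad\text{for every integer }t\ge2.
\end{equation}

We first bound $|\aaa\setminus\ff_d|$ from below. Take any $a\in[s-d+1,s]$ and any $(k-1)$-set $B\subset[s+r+1,n]$ such that $B-(s+r)$ is $(0,L)$-sparse. The set $\{a\}\cup B$ belongs to $\aaa$ and satisfies \eqref{eqgood}, so it is not in $\ff_d$. By Lemma~\ref{lemcount}, \eqref{eqratio} and $L\le2s$,
$$|\aaa\setminus\ff_d|\ge d\Big(N-L\binom{m-1}{k-2}\Big)>d\Big(N-\frac L{6s}N\Big)\ge\frac23dN.$$

Next we bound $|\ff_d\setminus\aaa|$ from above. Put $t:=\max\{r,2\}$. For no $F\in\ff_d\setminus\aaa$ is the set $F-s$ $(t-1,L)$-sparse. If $r\ge2$, this follows from the minimality of $r$, because $L\ge L_1$. If $r=1$, it holds because such an $F$ would satisfy \eqref{eqgood}. Now Lemma~\ref{lemcount}, the inequality $n-s-t\le m$, \eqref{eqratio} and $L^2=4ds$ give
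$$|\ff_d\setminus\aaa|\le L^t\binom{n-s-t}{k-t}\le L^t\binom m{k-t}<\frac{L^2}{6s}\Big(\frac L{6s}\Big)^{t-2}N\le\frac23dN.$$

The two bounds imply $|\ff_d|<|\aaa|$, a contradiction.
\end{proof}

It remains to check \eqref{eqpack} for $F_1,\ldots,F_{s+1}$. By \eqref{eqgood} with $x=0$, each of $F_1,\ldots,F_s$ has at most one element in $[s+r]$.
\begin{itemize}
\item If $\ell\le s$, then only the $\ell$ sets $F_d$ with $s-\ell<d\le s$ can meet $[\ell]$. So the sum in \eqref{eqpack} is at most $\ell$.
\item If $s<\ell\le s+r$, then $F_{s+1}$ has at most $\ell-s$ elements in $[\ell]$. So the sum is at most $s+(\ell-s)=\ell$.
\item If $\ell=s+r+x$ with $x>0$, then by \eqref{eqlast}, \eqref{eqgood} and \eqref{eqslopes} the sum is at most
$$r+\frac x{L_1}+\sum_{d=1}^s\Big(1+\frac x{L_d}\Big)\le r+s+x=\ell.$$
\end{itemize}
Lemma~\ref{lempack} now yields a rainbow matching, contrary to cross-dependence.
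\end{proof}

\subsection{Concluding the proof: undoing the shifts}

Let $\ff_1,\ldots,\ff_{s+1}$ be cross-dependent, with $|\ff_i|\ge|\aaa|$ for all $i$. By Proposition~\ref{propshifted}, a sequence of shifts turns all of them into $\aaa$. In particular $|\ff_i|=|\aaa|$, which proves the inequality in Theorem~\ref{main}. The equality statement follows by applying the next lemma to these shifts in reverse order.

\begin{lem}\label{lemundo}
Let $\ff_1,\ldots,\ff_{s+1}$ be cross-dependent, and suppose that $\sigma_{uv}$ turns each of them into $\aaa_S$, where $|S|=s$. Then $\ff_1=\ldots=\ff_{s+1}=\aaa_{S'}$ for some $s$-set $S'$.
\end{lem}

\begin{proof}
The shift affects only the pairs $\{B\cup\{u\},B\cup\{v\}\}$ with $u,v\notin B$, and it preserves the number of members of a family in each pair. If $|S\cap\{u,v\}|\ne1$, then $\aaa_S$ contains both sets or neither set of each pair, so $\ff_i=\aaa_S$ for all $i$.

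Otherwise put $T:=S\setminus\{u,v\}$ and $Y:=[n]\setminus(T\cup\{u,v\})$, so that $|T|=s-1$. Each $\ff_i$ consists of the $k$-sets meeting $T$, the $k$-sets containing $\{u,v\}$, and exactly one set $B\cup\{c_i(B)\}$, with $c_i(B)\in\{u,v\}$, for each $B\in\binom Y{k-1}$.

If $i\ne j$ and $B\cap B'=\emptyset$, then $c_i(B)=c_j(B')$. Indeed, otherwise $B\cup\{c_i(B)\}$ and $B'\cup\{c_j(B')\}$ are disjoint and avoid $T$. As $n\ge(s+1)k$, we could complete them to a rainbow matching using $s-1$ sets with one element of $T$ each.

Since $|Y|\ge3(k-1)$, for any $B,B''\in\binom Y{k-1}$ there is $B'\in\binom Y{k-1}$ disjoint from both. Thus $c_i(B)=c_j(B')=c_i(B'')$ whenever $i\ne j$. It follows that all the functions $c_i$ are equal to the same constant $c$, and so $\ff_i=\aaa_{T\cup\{c\}}$ for all $i$.
\end{proof}

\section{Concluding remarks}

The proof does not require the families to have the same uniformity. Let $1\le k_i\le k$ and $n\ge(6s+2)k$, and let $\ff_i\subset\binom{[n]}{k_i}$, $i\in[s+1]$, be cross-dependent with $|\ff_i|\ge\binom n{k_i}-\binom{n-s}{k_i}$. Then there is an $s$-set $S$ such that each $\ff_i$ consists of all $k_i$-sets meeting $S$. To see this, compare each $\ff_i$ with the $k_i$-uniform version of $\aaa$. We still have $r\le k$, so the proof of the Claim goes through with $k_d$ in place of $k$. In Lemma~\ref{lemundo}, the function $c_i$ is now defined on $\binom Y{k_i-1}$. This recovers the corresponding theorem of Keevash, Lifshitz, Long and Minzer \cite{KLLM}, with an explicit constant.

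We chose the slopes $L_d$ to keep the calculation short, and we have not tried to optimize the constant $6$.

\end{document}
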